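\documentclass[12pt,oneside]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\newcommand{\D}{\operatorname{D}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\OO}{\mathcal O}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\CC}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\lra}{\longrightarrow}
\newcommand{\Xt}{\widetilde X}
\newcommand{\Yt}{\widetilde Y}
\newcommand{\Zt}{\widetilde Z}
\newcommand{\Phit}{\widetilde\Phi}
\newcommand{\Fh}{\widehat F}

\begin{document}

\title[]{Lifts of Fourier-Mukai transforms as direct summands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
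We give an elementary proof of the theorem of Bridgeland and Maciocia
on lifting and descending derived equivalences along canonical covers.
It rests on the Krull-Schmidt theorem, and uses neither integral
kernels nor equivariant categories.
\end{abstract}

\maketitle

\section{Introduction}

Questions about the derived category of an Enriques or bielliptic
surface are often answered by passing to the K3 or Abelian surface
which covers it. The passage is justified by a theorem of T. Bridgeland
and A. Maciocia [3], Thm. 4.5. The purpose of this paper is to give a
simpler proof of that theorem.

\smallskip

As in [3], the term Fourier-Mukai (FM) transform refers to any exact
equivalence between the bounded derived categories of two smooth
projective varieties. If the canonical bundle of such a variety $X$ has
finite order $n$, then $X$ has a canonical cover $p_X:\Xt\to X$. This is
the quotient map for a free action of $G=\Z_n$ on a variety $\Xt$ with
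trivial canonical bundle.

Let $p_Y:\Yt\to Y$ be a second canonical cover of degree $n$. The
theorem asserts that each FM transform $\Phi:\D(Y)\to\D(X)$ is
accompanied by an equivariant FM transform $\Phit:\D(\Yt)\to\D(\Xt)$
with
$$p_{X,*}\circ\Phit\cong\Phi\circ p_{Y,*},\qquad
p_X^*\circ\Phi\cong\Phit\circ p_Y^*,$$
and that every equivariant $\Phit$ arises in this way.

Our starting point is that these isomorphisms force
$$p_X^*\circ\Phi\circ p_{Y,*}\cong\bigoplus_{h\in G}h^*\circ\Phit,$$
and that the left-hand side involves only $\Phi$. We show directly that
it is a sum of $n$ non-zero functors, because it has an automorphism
whose eigenvalues are permuted by the $n$th roots of unity. Nothing more
needs to be known about the summands: the Krull-Schmidt theorem implies
that each is a lift of $\Phi$, is invertible, and is equivariant.
Exchanging pullback and pushforward proves the converse.

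\smallskip

The proof in [3] represents $\Phi$ by a kernel, using D. Orlov's theorem
[14], and obtains a kernel for $\Phit$ from a descent theorem for
complexes. See also [8], \S 7.3, the extension to other cyclic covers in
[11], and [7], \S 2.7, where a normalisation needed in the descent step
is supplied. The most economical treatment we know is that of A. Krug
and P. Sosna [9], which builds on work of D. Ploog [15]. It combines
Orlov's theorem, the linearisation of simple invariant objects, the
identification of linearised complexes with complexes of linearised
sheaves, and a convolution calculus for linearised kernels. Such kernels
also appear in the recent lifting theorem [16], Thm. 3.1. Kernels can be
avoided by using equivariant triangulated categories [4], [6], but one
must then give the functor a coherent equivariant structure, and descent
for complexes is still required.

None of these tools is used below, and no cocycle condition has to be
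arranged. Apart from elementary sheaf theory we rely only on Serre
duality, the splitting of idempotents, and the Krull-Schmidt theorem.

Several ideas are borrowed. Decomposing a pullback into eigenspaces is a
classical device for vector bundles fixed by a torsion line bundle [12],
and our count of summands is modelled on Clifford theory [5]. The
symmetry between lifting and descending is exploited in [9], and
reflects A. Elagin's duality [6]. The plan of proving invertibility by
lifting the inverse, and then classifying lifts of the identity, comes
from [3]. What we add is the observation that the whole theorem follows
by counting summands in a category of exact functors.

\subsection*{Notation}

Varieties are smooth, projective, connected and defined over $\CC$. We
write $\D(Z)$ for the bounded derived category of coherent sheaves on
$Z$; its morphism spaces are finite-dimensional. Functors are
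$\CC$-linear, and their composition is often written as juxtaposition.
As usual, a morphism of exact functors is a natural transformation which
commutes with translation. Throughout, $G$ is the cyclic group of order
$n$.

\section{Cyclic covers}

\subsection{}
Let $G$ act freely on a variety $\Zt$, with quotient $p:\Zt\to Z$.
Choose a generator $g$ of $G$ and a primitive $n$th root of unity
$\zeta$, and put
$$L=\{\varphi\in p_*\OO_{\Zt}:g^*\varphi=\zeta\varphi\}.$$
A fibre of $p_*\OO_{\Zt}$ is the space of functions on a free orbit. For
each $n$th root of unity, the corresponding eigenspace of $g^*$ is
spanned by a function with no zeroes. Hence $L$ is a line bundle, and
multiplication gives isomorphisms $p^*L\cong\OO_{\Zt}$ and
$\bigoplus_{i=0}^{n-1}L^i\cong p_*\OO_{\Zt}$.

\begin{lemma}
\label{canonical}
Suppose that $\omega_{\Zt}$ is trivial and that $\omega_Z$ has order
$n$. Then $L\cong\omega_Z$ for a suitable choice of $\zeta$.
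\end{lemma}

\begin{proof}
A nowhere vanishing top form $\Omega$ on $\Zt$ is unique up to scale, so
$g^*\Omega=\zeta^{-1}\Omega$ for some $n$th root of unity $\zeta$. If
$\zeta^m=1$ then $\Omega^{\otimes m}$ is invariant and trivialises
$\omega_Z^m$, so $\zeta$ is primitive. The map
$\varphi\mapsto\varphi\Omega$ identifies $L$ with the sheaf of invariant
top forms, which is $\omega_Z$.
\end{proof}

Under the hypotheses of the lemma, $\Zt$ is therefore the relative
spectrum of $\bigoplus_{i=0}^{n-1}\omega_Z^i$; in other words $p$ is the
\emph{canonical cover} of $Z$.

\subsection{}
\label{cases}
We return to an arbitrary free action. In order to treat lifting and
descending together, we consider exact functors
$$u:\A_Z\lra\B_Z,\qquad v:\B_Z\lra\A_Z,$$
and autoequivalences $\sigma$ of $\A_Z$ and $\tau$ of $\B_Z$, given by
either row of the following table.
$$
\renewcommand{\arraystretch}{1.4}
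\begin{array}{l|cccccc}
 & \A_Z & \B_Z & u & v & \sigma & \tau\\ \hline
\text{Case I} & \D(Z) & \D(\Zt) & p^* & p_* & L\otimes- & g^*\\
\text{Case II} & \D(\Zt) & \D(Z) & p_* & p^* & g^* & L\otimes-
\end{array}
$$

\begin{lemma}
\label{relations}
In both cases there are isomorphisms of exact functors
\begin{equation}
\label{sums}
vu\cong\bigoplus_{i=0}^{n-1}\sigma^i,\qquad
uv\cong\bigoplus_{i=0}^{n-1}\tau^i,\qquad \sigma v\cong v,
\end{equation}
and isomorphisms $a:u\sigma\to u$ and $b:\tau u\to u$ such that, for
every object $N$ of $\A_Z$,
\begin{equation}
\label{twist}
b_N\circ\tau(a_N)=\zeta\, a_N\circ b_{\sigma N}.
\end{equation}
\end{lemma}

\begin{proof}
All four functors are exact on coherent sheaves and act on complexes
term by term, so it is enough to work with sheaves. The projection
formula gives $p_*p^*\cong\bigoplus_i(L^i\otimes-)$. Since
$\Zt\times_Z\Zt$ is the disjoint union of the graphs of the elements of
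$G$, we also have $p^*p_*\cong\bigoplus_i(g^i)^*$.

The equation $p\circ g=p$ gives isomorphisms $g^*p^*\cong p^*$ and
$p_*g^*\cong p_*$. Multiplication by sections of $L$ gives isomorphisms
$p^*(L\otimes-)\cong p^*$ and $L\otimes p_*(-)\cong p_*$. In each case
these supply $a$, $b$ and the isomorphism $\sigma v\cong v$.

To check (\ref{twist}), take local sections $\varphi$ of $L$ and $s$ of
$N$. In Case I the left and right sides send $g^*p^*(\varphi\otimes s)$
to $(g^*\varphi)\,p^*s$ and $\zeta\varphi\,p^*s$ respectively, and these
are equal. In Case II both sides send $\varphi\otimes g^*s$ to
$\varphi s$, because $\zeta\varphi\,g^*s=g^*(\varphi s)$.
\end{proof}

\section{Exact functors}

Here we collect three general facts about exact functors between derived
categories of varieties.

\subsection{}
\label{serre}
Let $\Phi:\D(Y)\to\D(X)$ be a FM transform. It is a standard consequence
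of Serre duality ([2], \S 1, and [8], Prop. 4.1) that $X$ and $Y$ have
the same dimension $d$, that $\omega_X$ and $\omega_Y$ have the same
order, and that there is an isomorphism of exact functors
\begin{equation}
\label{omega}
\omega_X\otimes\Phi(-)\cong\Phi(\omega_Y\otimes-).
\end{equation}
One obtains (\ref{omega}) from Yoneda's lemma, by using $\Phi$ to
compare the dualities $\Hom(E',\omega\otimes E[d])\cong\Hom(E,E')^\vee$
on $X$ and on $Y$. Each duality commutes with translation up to a sign
depending only on $d$, and the two signs cancel.

\subsection{}
\label{split}
The exact functors $\D(Y)\to\D(X)$ form an additive category in which
idempotents split. Indeed, idempotents split in $\D(X)$, as they do in
any triangulated category with a bounded t-structure [10]. An idempotent
endomorphism of an exact functor $K$ therefore gives a decomposition
$K=K'\oplus K''$ into functors commuting with translation. Both are
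exact, since a direct summand of a distinguished triangle is
distinguished ([13], Prop. 1.2.3).

Call an object of an additive category \emph{local} if its endomorphism
ring is local. This means that the object is non-zero, and that for each
endomorphism $\eta$ either $\eta$ or $1-\eta$ is invertible. The
Krull-Schmidt theorem ([1], Ch. I, Thm. 3.6) concerns a finite direct
sum of local objects in an additive category in which idempotents split.
It states that every decomposition of this sum refines to one with
indecomposable terms, and that these terms agree with the original ones
up to order and isomorphism. We use it in the following form.

\begin{thm}[Krull-Schmidt]
\label{ks}
In an additive category in which idempotents split, suppose that
$$K_1\oplus\cdots\oplus K_n\cong J_1\oplus\cdots\oplus J_n,$$
where the $K_i$ are non-zero and the $J_i$ are local. Then each $K_i$ is
isomorphic to one of $J_1,\dots,J_n$.
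\qed
\end{thm}

The point is that the left-hand side already has $n$ non-zero terms, and
so admits no proper refinement.

\subsection{}
Composing an exact functor with an equivalence, on either side, does not
change its endomorphism ring. The next lemma therefore provides all the
local functors we need.

\begin{lemma}
\label{local}
For $p:\Zt\to Z$ as in Section 2, the exact functors $p^*$ and $p_*$ are
local. So is every FM transform.
\end{lemma}

\begin{proof}
An endomorphism $\eta$ of $p^*$ acts on $p^*\OO_Z=\OO_{\Zt}$ by a scalar
$c$. Put $\nu=\eta-c$. It suffices to prove that $\nu_E$ is nilpotent
for each object $E$, since then $\eta$ is invertible if $c\neq0$, and
$1-\eta$ is invertible if $c=0$.

Fix a very ample line bundle $\OO_Z(1)$. For $m\geq0$ the sheaf
$\OO_Z(-m)$ embeds in $\OO_Z$, and every coherent sheaf is a quotient of
a finite sum of such sheaves. As $p^*$ preserves injections and
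surjections, $\nu$ vanishes on all sheaves, and hence on their
translates. Now let $E'\to E\to E''\to E'[1]$ be a distinguished
triangle such that $\nu^k$ vanishes on $E'$ and $E''$. Then $\nu_E^k$
factors through the map $p^*E'\to p^*E$, and also annihilates it, so
$\nu_E^{2k}=0$. Every object is built from translates of sheaves by
finitely many triangles, so $p^*$ is local.

The unit and counit of the adjunction $p^*\dashv p_*$ commute with
translation, so $\End(p_*)$ is the opposite ring of $\End(p^*)$, and is
local too. Finally, the case $n=1$ shows that identity functors are
local, and hence so are equivalences.
\end{proof}

\section{Lifting and descending}

In this section $G$ acts freely on varieties $\Xt$ and $\Yt$, with
quotients $p_X:\Xt\to X$ and $p_Y:\Yt\to Y$. The terminology is that of
[3].

\begin{defn}
A FM transform $\Phit:\D(\Yt)\to\D(\Xt)$ is \emph{equivariant} if, for
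some automorphism $\mu$ of $G$, one has
$h^*\circ\Phit\cong\Phit\circ\mu(h)^*$ for all $h\in G$. It is a
\emph{lift} of $\Phi:\D(Y)\to\D(X)$ if
\begin{equation}
\label{lift}
p_{X,*}\circ\Phit\cong\Phi\circ p_{Y,*},\qquad
p_X^*\circ\Phi\cong\Phit\circ p_Y^*.
\end{equation}
\end{defn}

Fix one of the two cases of \S\ref{cases}, and use it for both covers.
The choices of $g$ and $\zeta$ may be different for $X$ and $Y$. The
position of a letter $u,v,\sigma,\tau$ in a formula shows to which cover
it belongs.

The first of our two lemmas produces the summands, and the second will
show that they are invertible.

\begin{lemma}
\label{summands}
Let $M:\B_Y\to\A_X$ be a non-zero exact functor with $M\cong\sigma M$.
Then $uM$ is a direct sum of $n$ non-zero exact functors.
\end{lemma}

\begin{proof}
Take any isomorphism $e:M\to\sigma M$, and define an automorphism $t$ of
$uM$ by
$$t_E=a_N\circ u(e_E),\qquad\text{where } N=M(E).$$
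By (\ref{twist}) and the naturality of $b$,
$$b_N\circ\tau(t_E)=\zeta\,a_N\circ b_{\sigma N}\circ\tau u(e_E)
=\zeta\,t_E\circ b_N.$$
Since $\tau$ is an equivalence and $b_N$ is invertible, it follows that
$t_E$ and $\zeta t_E$ have the same minimal polynomial in the
finite-dimensional algebra $\End(uN)$. The roots of this polynomial thus
form a subset of $\CC^*$ which is stable under multiplication by
$\zeta$. If $uN\neq0$ this subset is non-empty, so it meets each of the
sectors
$$S_j=\{z\in\CC^*:2\pi(j-1)/n\leq\arg z<2\pi j/n\},\qquad
j=1,\dots,n.$$

Let $\pi_{j,E}\in\CC[t_E]$ be the spectral idempotent belonging to the
roots in $S_j$. Explicitly, $\pi_{j,E}=f(t_E)$ for any polynomial $f$
which, to sufficiently high order, equals $1$ at the roots in $S_j$ and
$0$ at the other roots. A single $f$ serves for any two given objects,
so $\pi_j$ is natural and commutes with translation, just as $t$ does.

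Thus $\pi_1,\dots,\pi_n$ are orthogonal idempotent endomorphisms of $uM$
with sum $1$, and $\pi_{j,E}\neq0$ whenever $uM(E)\neq0$. Such an $E$
exists, because $M$ is a summand of $vuM$ by (\ref{sums}). The
idempotents split by \S\ref{split}.
\end{proof}

\begin{lemma}
\label{identity}
Let $Z$ be $X$ or $Y$, and let $T:\B_Z\to\B_Z$ be an exact functor with
$Tu\cong u$. Then $T\cong\tau^j$ for some $j$.
\end{lemma}

\begin{proof}
We have $Tuv\cong uv$, which by (\ref{sums}) reads
$$\bigoplus_{i=0}^{n-1}T\tau^i\cong\bigoplus_{i=0}^{n-1}\tau^i.$$
The terms on the left are non-zero because $T$ is, and those on the
right are local. Apply Theorem \ref{ks}.
\end{proof}

\begin{prop}
\label{transfer}
Let $F:\A_Y\to\A_X$ be an exact equivalence with
$\sigma F\cong F\sigma$. Then there is an exact equivalence
$\Fh:\B_Y\to\B_X$ such that
\begin{equation}
\label{squares}
\Fh u\cong uF,\qquad v\Fh\cong Fv.
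\end{equation}
\end{prop}

\begin{proof}
The functor $Fv$ is non-zero, and $\sigma Fv\cong F\sigma v\cong Fv$.
Lemma \ref{summands} therefore gives
$$uFv\cong K_1\oplus\cdots\oplus K_n$$
with every $K_j$ non-zero. Compose this with $u$ on the right, or with
$v$ on the left. Using Lemma \ref{relations} we find
$$\bigoplus_{j=1}^{n}K_ju\cong\bigoplus_{i=0}^{n-1}uF\sigma^i
\cong(uF)^{\oplus n},\qquad
\bigoplus_{j=1}^{n}vK_j\cong\bigoplus_{i=0}^{n-1}\sigma^iFv
\cong(Fv)^{\oplus n}.$$
The functors $K_ju$ and $vK_j$ are non-zero, since $K_j$ is a summand of
both $K_juv$ and $uvK_j$. The functors $uF$ and $Fv$ are local by Lemma
\ref{local}. So Theorem \ref{ks} shows that $\Fh=K_1$ satisfies
(\ref{squares}).

The same argument applied to $F^{-1}$ gives an exact functor $H$ with
$Hu\cong uF^{-1}$. Then $H\Fh u\cong u$ and $\Fh Hu\cong u$. By Lemma
\ref{identity}, both $H\Fh$ and $\Fh H$ are equivalences, and hence so
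is $\Fh$.
\end{proof}

The two cases of the proposition give the two halves of the theorem.

\begin{thm}[Bridgeland-Maciocia]
\label{main}
Suppose that $\omega_X$ and $\omega_Y$ have order $n$, and that $p_X$
and $p_Y$ are the canonical covers.
\begin{enumerate}
\item[(a)] Every FM transform $\Phi:\D(Y)\to\D(X)$ has a lift which is
an equivariant FM transform.
\item[(b)] Every equivariant FM transform $\Phit:\D(\Yt)\to\D(\Xt)$ is a
lift of a FM transform $\Phi:\D(Y)\to\D(X)$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) Work in Case I. By Lemma \ref{canonical} we may take $L$ to be the
canonical bundle on both $X$ and $Y$. Then (\ref{omega}) says that
$\sigma\Phi\cong\Phi\sigma$, and Proposition \ref{transfer} provides a
FM transform $\Phit$ satisfying (\ref{lift}). For $h\in G$ we have
$$\Phit^{-1}h^*\Phit\,p_Y^*\cong\Phit^{-1}h^*p_X^*\Phi
\cong\Phit^{-1}p_X^*\Phi\cong p_Y^*,$$
so Lemma \ref{identity} gives $\Phit^{-1}h^*\Phit\cong\mu(h)^*$ for some
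$\mu(h)\in G$. Distinct elements of $G$ induce non-isomorphic functors,
as one sees by applying them to the structure sheaf of a point. It
follows that $\mu$ is a well-defined injective homomorphism, and so an
automorphism of $G$.

(b) Work in Case II, using a generator $g$ for $\Xt$ and the generator
$\mu(g)$ for $\Yt$. Equivariance gives $\sigma\Phit\cong\Phit\sigma$.
Apply Proposition \ref{transfer} to $F=\Phit$ and put $\Phi=\Fh$. Then
(\ref{squares}) is exactly (\ref{lift}).
\end{proof}

\begin{rmk}
In Proposition \ref{transfer} one has
$uFv\cong\Fh uv\cong\bigoplus_i\Fh\tau^i$. Moreover, if an exact functor
$F'$ satisfies $F'u\cong uF$, then Lemma \ref{identity} applied to
$\Fh^{-1}F'$ gives $F'\cong\Fh\tau^j$ for some $j$. Thus the lifts of
$\Phi$ are precisely the indecomposable summands of
$p_X^*\Phi\,p_{Y,*}$, and any two differ by an element of $G$. Likewise
the transforms which lift to $\Phit$ are the indecomposable summands of
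$p_{X,*}\Phit\,p_Y^*$, and any two differ by a power of the canonical
bundle.
\end{rmk}

\smallskip

We close the section with three comments on the hypotheses.

First, the proof of (b) makes no use of canonical bundles, and applies
to any two free actions of $G$. Suppose only that $p_X$ is a canonical
cover, that $G$ acts freely on $\Yt$, and that an equivariant $\Phit$
exists. Applying \S\ref{serre} to $\Phit$ and to the resulting $\Phi$
shows that $\omega_{\Yt}$ is trivial and that $\omega_Y$ has order $n$.
By Lemma \ref{canonical}, $p_Y$ is then a canonical cover too. This
recovers the supplement to the theorem given at the end of [3], \S 4.

Second, the proof of (a) applies to any two free actions for which
$\Phi$ intertwines tensoring by the two line bundles $L$. This includes
the situation of [11], Thm. 10.

Third, our convention that isomorphisms of exact functors commute with
translation does not narrow the class of equivariant transforms. By
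[14], Thm. 2.2, a FM transform has a kernel which is unique up to
isomorphism. Naturally isomorphic FM transforms therefore have
isomorphic kernels, which is how equivariance is used in [3], and an
isomorphism of kernels induces an isomorphism of exact functors. Orlov's
theorem plays no other part in this paper.

\section{Examples}

\begin{example}
Let $X$ be an Enriques surface, so that $n=2$ and $\Xt$ is a K3 surface
with an involution $g$. The ideal sheaf of the diagonal in
$\Xt\times\Xt$ is preserved by $g\times g$, and defines an equivariant
FM transform $\Phit$, the reflection functor considered in [3], \S 5.
By the remark above,
$$p_{X,*}\circ\Phit\circ p_X^*\cong\Phi\oplus(\omega_X\otimes\Phi),$$
and the two summands are the two transforms of $\D(X)$ which lift to
$\Phit$.
\end{example}

\begin{example}
Lemma \ref{summands} depends on $G$ being cyclic, since a single
automorphism has to separate all $n$ summands. A familiar example shows
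that some such restriction is necessary. Let $C$ be an elliptic curve,
let $p:C\to C'$ be the quotient by the group $\Z_2\times\Z_2$ of
translations by $2$-torsion points, and let $N$ be a line bundle of
degree $2$ on $C$. These translations preserve $N$, so each commutes
with $\Phit=N\otimes-$ up to isomorphism. If $\Phit$ were a lift of a
functor $\Phi$, we would have $p^*\Phi(\OO_{C'})\cong N$. Then
$\Phi(\OO_{C'})$ would be a line bundle, and the degree of $N$ would be
divisible by $4$.
\end{example}

\section*{References}

\small

[1] {\it H. Bass,} Algebraic K-theory, W.A. Benjamin, 1968.

[2] {\it A. Bondal, D. Orlov,} Reconstruction of a variety from the
derived category and groups of autoequivalences, Compositio Math.
{\bf 125} (2001) 327-344, also alg-geom/9712029.

[3] {\it T. Bridgeland, A. Maciocia,} Fourier-Mukai transforms for
quotient varieties, arXiv:math/9811101.

[4] {\it J. Chen, X.-W. Chen, S. Ruan,} The dual actions, equivariant
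autoequivalences and stable tilting objects, arXiv:1708.08222.

[5] {\it A.H. Clifford,} Representations induced in an invariant
subgroup, Ann. of Math. {\bf 38} (1937) 533-550.

[6] {\it A. Elagin,} On equivariant triangulated categories,
arXiv:1403.7027.

[7] {\it K. Honigs, M. Lieblich, S. Tirabassi,} Fourier-Mukai partners
of Enriques and bielliptic surfaces in positive characteristic,
arXiv:1708.03409.

[8] {\it D. Huybrechts,} Fourier-Mukai transforms in algebraic geometry,
Oxford University Press, 2006.

[9] {\it A. Krug, P. Sosna,} Equivalences of equivariant derived
categories, arXiv:1411.0824.

[10] {\it J. Le, X.-W. Chen,} Karoubianness of a triangulated category,
J. Algebra {\bf 310} (2007) 452-457.

[11] {\it L. Lombardi, M. Popa,} Derived equivalence and non-vanishing
loci II, arXiv:1302.2259.

[12] {\it M.S. Narasimhan, S. Ramanan,} Generalised Prym varieties as
fixed points, J. Indian Math. Soc. {\bf 39} (1975) 1-19.

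[13] {\it A. Neeman,} Triangulated categories, Ann. of Math. Studies
{\bf 148}, Princeton University Press, 2001.

[14] {\it D.O. Orlov,} Equivalences of derived categories and K3
surfaces, J. Math. Sci. (NY) {\bf 84} (1997) 1361-1381, also
alg-geom/9606006.

[15] {\it D. Ploog,} Equivariant autoequivalences for finite group
actions, Adv. Math. {\bf 216} (2007) 62-74, also arXiv:math/0508625.

[16] {\it H. Zuo,} Fourier-Mukai partners and autoequivalences of moduli
spaces of vector bundles, arXiv:2609.30435.

\end{document}
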